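\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\title{\sc A short proof of the bifurcation theorems for the singular
Lane-Emden-Fowler equation with convection term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Ghergu and R\u adulescu on
positive solutions of the Dirichlet problem for
$-\Delta u=g(u)+\la|\nabla u|^p+\mu f(x,u)$, where $0<p\le2$ and $g$ is
singular at the origin. Existence rests on the observation that a
super-solution need not vanish on the boundary, so that it can be kept
away from the singularity. For $p=2$, one comparison with the first
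eigenfunction yields nonexistence, the lower boundary estimate and the
blow-up at the bifurcation point. We quote only linear elliptic theory
and Schauder's fixed point theorem. One of the original assertions is
false when $1<p<2$ and $\inf g$ is large; we prove it in exactly the
range where it holds. We also show that, for $p=1$ and sublinear $f$,
solutions exist for all $\la\ge0$ in every smooth bounded domain.

\noindent{\bf Key words}: singular elliptic equation, convection term,
super-solution, bifurcation.

\noindent{\bf 2020 Mathematics Subject Classification}: 35B32, 35B50,
35J62, 35J75.
\end{abstract}

\section{Introduction and the main results}

A basic task of bifurcation theory is to locate the value of a parameter
at which steady states cease to exist, and to describe how they
disappear. Ghergu and R\u adulescu \cite{gr} studied this question for a
class of singular equations motivated by boundary layers, catalysis and
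heat conduction, namely
\begin{equation}\label{P}
\begin{cases}
-\Delta u=g(u)+\la|\nabla u|^p+\mu f(x,u)&\text{in }\Om,\\
u>0&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
The purpose of this paper is to obtain their results by a simpler route.

Here $\Om\subset\RR^N$, $N\ge2$, is a smooth bounded domain, $0<p\le2$
and $\la,\mu\ge0$. The functions $g:(0,\infty)\to(0,\infty)$ and
$f:\Ob\times[0,\infty)\to[0,\infty)$ are H\"older continuous on compact
sets. We assume that $g$ is nonincreasing with $g(0+)=+\infty$, and that
$f(x,s)$ is nondecreasing in $s$ and positive for $s>0$. Solutions are
always classical: they belong to $X:=C^2(\Om)\cap C(\Ob)$. We write
$$a=\lim_{s\to\infty}g(s),\qquad d(x)={\rm dist}(x,\partial\Om),$$
and we let $\la_1$ and $\varphi_1>0$ be the first Dirichlet eigenvalue
and eigenfunction of $-\Delta$, with $\max\varphi_1=1$. The following
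conditions on $f$ are labelled as in \cite{gr}.

\smallskip
$(f1)$ $f(x,s)\ge cs$ on $\Ob\times[0,\infty)$, for some $c>0$;

$(f2)$ $f(x,s)/s$ is nondecreasing in $s>0$;

$(f3)$ $f(x,s)/s$ is nonincreasing in $s>0$;

$(f4)$ $f(x,s)/s\to0$ as $s\to\infty$, uniformly in $x\in\Ob$.
\smallskip

The case $\la=\mu=0$ goes back to Crandall, Rabinowitz and Tartar
\cite{crt}; see \cite{lm,gl} for the boundary regularity. Zhang and Yu
\cite{zy} treated $g(s)=s^{-\alpha}$ and $f\equiv1$ through the
substitution $v=e^{\la u}-1$. For general $g$, the case $p=2$,
$f\equiv1$ appeared in \cite{cras}. The results of \cite{gr} are also
presented in the surveys \cite{r1,r2}. We keep the numbering of the
four theorems of \cite{gr}.

To state the first one, we define for $1<p\le2$
\begin{equation}\label{sigma}
\sigma_p=\sup\{\sigma\in\RR;\ -\Delta w\ge|\nabla w|^p+\sigma
\text{ in }\Om\text{ for some }w\in X\}.
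\end{equation}
Lemma \ref{lsigma} shows that $0<\sigma_p<\infty$ and $\sigma_2=\la_1$.
Such thresholds are familiar for viscous Hamilton-Jacobi equations
without a singular term (see \cite{ap,po}).

\begin{theorem}\label{th1}
Let $\la=1$ and $1<p\le2$.\\
{\rm(i)} For $p=2$ and $a\ge\la_1$, problem \eqref{P} has no solution.\\
{\rm(ii)} For $a<\sigma_p$, there is $\mu^*\in(0,\infty)$ such that
\eqref{P} is solvable when $0\le\mu<\mu^*$ and is not solvable when
$\mu>\mu^*$.\\
{\rm(iii)} For $a\ge\sigma_p$, problem \eqref{P} has no solution with
$\mu>0$. For $a>\sigma_p$, it has none with $\mu=0$ either.
\end{theorem}

For $p=2$, parts (i) and (ii) are the original statement. For $1<p<2$,
the conclusion of (ii) is asserted in \cite[Theorem 1.1]{gr} with no
condition on $a$. {\bf That assertion is false}: by (iii), the function
$g(s)=\sigma_p+1+s^{-1/2}$ is a counterexample in every domain. The slip
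is in inequality (3.4) of the arXiv version of \cite{gr}, where the two
coefficients in $s^p\le C^{p/2-1}s^2+C^{p/2}$ are interchanged. Parts
(ii) and (iii) show that $a<\sigma_p$ is necessary and sufficient for
the original conclusion. This condition holds whenever $g$ tends to
zero at infinity.

The other three theorems contain their counterparts in \cite{gr} in
full.

\begin{theorem}\label{th2}
Let $\la=1$ and $0<p\le1$.\\
{\rm(i)} Under $(f1)$ or $(f2)$, there is $\mu^*\in(0,\infty)$ such that
\eqref{P} is solvable when $0\le\mu<\mu^*$ and is not solvable when
$\mu>\mu^*$.\\
{\rm(ii)} Under $(f4)$, problem \eqref{P} is solvable for every
$\mu\ge0$.
\end{theorem}

\begin{theorem}\label{th3}
Let $\mu=1$ and let $f$ satisfy $(f4)$.\\
{\rm(i)} For $0<p\le1$, problem \eqref{P} is solvable for every
$\la\ge0$.\\
{\rm(ii)} For $1<p\le2$, there is $\la^*\in(0,\infty)$ such that
\eqref{P} is solvable when $0\le\la<\la^*$ and is not solvable when
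$\la>\la^*$.
\end{theorem}

Condition $(f3)$, which accompanies $(f4)$ in \cite{gr}, is not needed.
It is asked in \cite{gr} whether $\la^*$ is finite for $p=1$. Dupaigne,
Ghergu and R\u adulescu \cite[Theorem 3.3]{dgr} gave a negative answer
in a ball, and Theorem \ref{th3}(i) does so in every $\Om$.

The last theorem is the central one, since it identifies the bifurcation
point and describes the branch of solutions.

\begin{theorem}\label{th4}
Let $p=2$ and $f\equiv1$.\\
{\rm(i)} Problem \eqref{P} is solvable if and only if
$\la(a+\mu)<\la_1$.\\
{\rm(ii)} Fix $\mu>0$, let $g$ be decreasing and put
$\la^*=\la_1/(a+\mu)$. For $0\le\la<\la^*$ the solution $u_\la$ is
unique, and $u_\la(x)$ is strictly increasing in $\la$ for each
$x\in\Om$. If $\limsup_{s\searrow0}s^\alpha g(s)<\infty$ for some
$\alpha\in(0,1)$, then for $0<\la<\la^*$ we have

{\rm(ii1)} $c_1d\le u_\la\le c_2d$ in $\Om$, with $c_1,c_2>0$ depending
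on $\la$;

{\rm(ii2)} $u_\la\in C^{1,1-\alpha}(\Ob)\cap C^2(\Om)$.

\noindent With or without this growth condition,

{\rm(ii3)} $u_\la\to+\infty$ locally uniformly in $\Om$ as
$\la\nearrow\la^*$. In fact,
\begin{equation}\label{rate}
u_\la\ge\frac1\la\ln\Big(1+\frac{\la}{\la^*-\la}\,\varphi_1\Big)
\quad\text{in }\Om,\qquad 0<\la<\la^*.
\end{equation}
\end{theorem}

The proofs in \cite{gr} use super-solutions that vanish on
$\partial\Om$ and must therefore balance the singularity of $g$. These
come from an existence theorem of Shi and Yao \cite{sy}, or from the
equation $h''=-g(h)$ with separate estimates near and away from the
boundary. The blow-up is obtained by a compactness argument in
$L^1_{\rm loc}$, $L^2$ and $H^1_0$. Further ingredients are the singular
sub- and super-solution method of \cite{zy}, the comparison principle of
\cite{sy}, radial barriers in annuli, and results of \cite{ap,gl,lm}.

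Two observations remove most of this work. First, {\it any} positive
super-solution in $X$ produces a solution, whatever its boundary values
(Lemma \ref{lex}). We may thus work where $g$ is bounded, and each
super-solution is checked in a line or two. Second, the elementary
Lemma \ref{lsweep} gives \eqref{rate}, which replaces the compactness
argument and also supplies the lower bound in (ii1).

We take from \cite{gt} the maximum principle, Hopf's lemma, the linear
$W^{2,q}$ and Schauder theories, Schauder's fixed point theorem, and
Kellogg's theorem in the following form (see \cite[Theorem 8.34]{gt}):
if $0<\gamma<1$, a harmonic function in $X$ which agrees on
$\partial\Om$ with an element of $C^{1,\gamma}(\Ob)$ belongs to
$C^{1,\gamma}(\Ob)$. Everything else is proved below. Section 2 contains
the lemmas, and Sections 3--6 contain the proofs of the four theorems.

\section{Auxiliary results}

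We begin with the classical interior gradient bound of Ladyzhenskaya and
Ural'tseva \cite[Chapter 4]{lu}. For completeness we prove it, by the
method of Ishii and Lions \cite{il}.

\begin{lem}\label{lgrad}
Let $B=B_r(x_0)$, $A,M>0$, and let $u\in C^2(\overline B)$ satisfy
$0\le u\le M$ and $|\Delta u|\le A(1+|\nabla u|^2)$. Then
$|\nabla u(x_0)|\le K$, where $K$ depends only on $N,r,M,A$.
\end{lem}

\begin{proof}
Take $x_0=0$ and $\omega(t)=A^{-1}\ln(1+AKt)$, so that
$\omega'=Ke^{-A\omega}$ and $\omega''=-A(\omega')^2$. Suppose that
$$\Phi(x,y)=u(x)-u(y)-\omega(|x-y|)-Mr^{-2}(|x|^2+|y|^2)$$
has a positive maximum on $\overline B\times\overline B$ at $(x,y)$.
Then $x,y$ are distinct interior points. At $t=|x-y|$ we have
$\omega<M$, hence $\omega'\ge Ke^{-AM}$. Also $|\nabla u(x)|$ and
$|\nabla u(y)|$ are at most $\omega'+2M/r$. Complete $e_1=(x-y)/|x-y|$
to an orthonormal basis, and add the second derivatives of $\Phi$ along
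$(e_1,-e_1)$ and $(e_i,e_i)$, $2\le i\le N$. The sum is nonpositive, so
$$4A(\omega')^2\le\Delta u(y)-\Delta u(x)+\frac{4NM}{r^2}
\le2A+2A\Big(\omega'+\frac{2M}r\Big)^2+\frac{4NM}{r^2}.$$
This is impossible for large $K$. For such $K$ we have $\Phi(x,0)\le0$
in $B$, whence $|\nabla u(0)|\le K$.
\end{proof}

By a {\it super-solution} of \eqref{P} we mean a function $w\in X$ such
that
$$w>0\quad\text{and}\quad
-\Delta w\ge g(w)+\la|\nabla w|^p+\mu f(x,w)\quad\text{in }\Om.$$
No boundary condition is imposed. The next lemma is our only existence
tool. As in \cite{crt}, we regularize and use interior compactness. The
boundary values are then recovered by a barrier on the set
$\{u>\ep\}$, where $g(u)$ is bounded.

\begin{lem}\label{lex}
If \eqref{P} has a super-solution, then it has a solution.
\end{lem}

\begin{proof}
Let $w$ be a super-solution and $M=\max w$. Let $\tau>0$ solve
$-\Delta\tau=1$ in $\Om$, $\tau=0$ on $\partial\Om$. Put
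$T_n(t)=nt/(n+t)$ and
$$F_n(x,s,\xi)=T_n\big(g(s)+\la|\xi|^p+\mu f(x,\min\{s,w(x)\})\big)
\quad\text{for }s>0,$$
with $F_n=n$ for $s\le0$. Then $0<F_n\le n$, and $F_n$ is continuous
because $g(0+)=+\infty$. With zero Dirichlet data, the map
$u\mapsto(-\Delta)^{-1}F_n(x,u,\nabla u)$ is continuous on $C^1(\Ob)$.
Its range is bounded in $W^{2,q}(\Om)$ for $q>N$, so it has a fixed
point $u_n$ by Schauder's theorem. The maximum principle gives $u_n>0$
in $\Om$, and then $u_n\in X$ by interior regularity.

A positive maximum of $u_n-w$ would be attained in $\Om$. Since
$T_n(t)<t$, at that point we would have
$$-\Delta u_n<g(w)+\la|\nabla w|^p+\mu f(x,w)\le-\Delta w,$$
which is absurd. Thus $u_n\le w\le M$. With $c=T_1(g(M))$ and
$A=1+\la+\mu\max f(\cdot,M)$, it follows that
\begin{equation}\label{two}
0<c\le-\Delta u_n\le g(u_n)+A(1+|\nabla u_n|^2)\quad\text{in }\Om.
\end{equation}
For $\ep>0$, the last inequality yields
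$$-\Delta e^{Au_n}\le Ae^{AM}(g(\ep)+A)=:C_\ep\quad\text{in }\{u_n>\ep\}.$$
We apply the maximum principle to $u_n-c\tau$ in $\Om$ and to
$e^{Au_n}-C_\ep\tau$ in $\{u_n>\ep\}$. This gives
\begin{equation}\label{bar}
u_n\ge c\tau,\qquad e^{Au_n}\le e^{A\ep}+C_\ep\tau\qquad\text{in }\Om,
\end{equation}
the second bound being trivial where $u_n\le\ep$.

In particular, $g(u_n)$ is locally bounded, uniformly in $n$. By
\eqref{two} and Lemma \ref{lgrad}, so are $\nabla u_n$ and $\Delta u_n$.
The $T_n$ are $1$-Lipschitz, so the interior $W^{2,q}$ and Schauder
estimates provide a subsequence converging in $C^2_{\rm loc}(\Om)$. Its
limit $u\ge c\tau$ satisfies the equation in \eqref{P}. Finally,
\eqref{bar} gives $\limsup_{x\to\partial\Om}u(x)\le\ep$ for every
$\ep>0$. Hence $u$ extends continuously by zero to $\partial\Om$.
\end{proof}

A solution is a super-solution for all smaller parameters. Therefore
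\begin{equation}\label{mono}
\text{if \eqref{P} is solvable at $(\la,\mu)$, it is solvable on
$[0,\la]\times[0,\mu]$.}
\end{equation}
To obtain a threshold $\mu^*$ or $\la^*$ in $(0,\infty)$, it is thus
enough to prove existence for small values of the parameter and
nonexistence for large ones.

The following lemma is a quantitative form of the classical sweeping
argument.

\begin{lem}\label{lsweep}
Let $\kappa>0$, and let $v\in X$ satisfy $v\ge0$ and
$-\Delta v\ge\kappa(1+v)$ in $\Om$. Then
$$\kappa<\la_1\qquad\text{and}\qquad
v\ge\frac{\kappa}{\la_1-\kappa}\,\varphi_1\quad\text{in }\Om.$$
\end{lem}

\begin{proof}
Let $t=\inf_\Om v/\varphi_1\in[0,\infty)$. Since $\varphi_1\le1$, we
have $-\Delta v\ge\kappa(1+t)\varphi_1$. By the maximum principle,
$v\ge\kappa(1+t)\varphi_1/\la_1$. Hence $\la_1t\ge\kappa(1+t)$, that is,
$(\la_1-\kappa)t\ge\kappa>0$.
\end{proof}

We turn to the constant \eqref{sigma}. Its finiteness is known, and
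comes from a standard test function argument (compare \cite{ap}). For
the exponential substitution, see \cite{kk,zy}.

\begin{lem}\label{lsigma}
We have $0<\sigma_p<\infty$ for $1<p\le2$, and $\sigma_2=\la_1$.
\end{lem}

\begin{proof}
The function $w=-t|x|^2$, with $t>0$ small, shows that $\sigma_p>0$. Now
let $w$ and $\sigma>0$ be as in \eqref{sigma}. Put $q=p/(p-1)$ and fix
$0\le\phi\in C_c^\infty(\Om)$, $\phi\not\equiv0$. Integration by parts
and the inequality $st\le s^p+t^q$ give
$$\sigma\int_\Om\phi^q\le\int_\Om\big(q\phi^{q-1}\nabla w\cdot\nabla\phi
-\phi^q|\nabla w|^p\big)\le q^q\int_\Om|\nabla\phi|^q.$$
So $\sigma_p<\infty$. If $p=2$, Lemma \ref{lsweep} applies to
$v=e^{w-\min w}-1$ with $\kappa=\sigma$, and shows that $\sigma<\la_1$.
Conversely, for $0<\sigma<\la_1$ the linear problem
$-\Delta z=\sigma(1+z)$ in $\Om$, $z=0$ on $\partial\Om$, has a solution
$z\ge0$. Then $w=\ln(1+z)$ satisfies $-\Delta w=|\nabla w|^2+\sigma$.
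\end{proof}

The last lemma is linear. It is essentially due to Gui and Lin
\cite{gl}, who work with Green's function. The Newtonian potential is
enough; compare \cite[Chapter 4]{gt} and \cite[Section 3]{aac}.

\begin{lem}\label{lreg}
Let $0<\alpha<1$. If $v\in X$ vanishes on $\partial\Om$ and
$|\Delta v|\le Cd^{-\alpha}$ in $\Om$, then $v\in C^{1,1-\alpha}(\Ob)$.
\end{lem}

\begin{proof}
Extend $h=-\Delta v$ by zero outside $\Om$. Since $\partial\Om$ is
smooth, the set $\{z\in\Om\cap B_r(x);\ d(z)<t\}$ has measure at most
$Ctr^{N-1}$, for all $x\in\RR^N$ and $0<t\le r$. As $\alpha<1$, this
implies $\int_{B_r(x)}|h|\le Cr^{N-\alpha}$. Summing over dyadic annuli,
we find for all $x$ and $r$
\begin{equation}\label{dyad}
\int_{|z-x|<r}\frac{|h(z)|}{|z-x|^{N-1}}\,dz
+r\int_{|z-x|\ge r}\frac{|h(z)|}{|z-x|^{N}}\,dz\le Cr^{1-\alpha}.
\end{equation}
Let $\Gamma$ be the fundamental solution of $-\Delta$ and $V=\Gamma*h$,
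so that $\nabla V=\nabla\Gamma*h$. For $r=|x-y|$ we have
$$|\nabla V(x)-\nabla V(y)|\le
\int|\nabla\Gamma(x-z)-\nabla\Gamma(y-z)|\,|h(z)|\,dz\le Cr^{1-\alpha}.$$
Indeed, on $B_{2r}(x)\subset B_{3r}(y)$ the difference of the kernels is
at most $C|z-x|^{1-N}+C|z-y|^{1-N}$. Elsewhere it is at most
$Cr|z-x|^{-N}$, and \eqref{dyad} applies to each term. Thus
$V\in C^{1,1-\alpha}(\Ob)$. The function $V-v$ is harmonic in $\Om$ and
equals $V$ on $\partial\Om$, so Kellogg's theorem finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th1}}

(i) If $p=2$, $\la>0$ and $u$ solves \eqref{P}, then $v=e^{\la u}-1\ge0$
satisfies
\begin{equation}\label{hopf}
-\Delta v=\la(1+v)\big(g(u)+\mu f(x,u)\big)\quad\text{in }\Om.
\end{equation}
For $\la=1$ and $a\ge\la_1$ this gives $-\Delta v\ge\la_1(1+v)$, which
Lemma \ref{lsweep} excludes.

\medskip
\noindent(ii) Since $a<\sigma_p$, there are $\sigma>a$ and $w\in X$ with
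$-\Delta w\ge|\nabla w|^p+\sigma$. After adding a large constant to $w$,
we have $\min w>0$ and $g(\min w)<\sigma$. Then $w$ is a super-solution
for all small $\mu>0$, and Lemma \ref{lex} gives a solution.

For nonexistence, let $m(\mu)$ be the infimum of $g(s)+\mu f(x,s)$ over
$\Ob\times(0,\infty)$. Considering $s\le t$ and $s\ge t$ separately, we
get
$$m(\mu)\ge\min\big\{g(t),\ a+\mu\min f(\cdot,t)\big\}
\quad\text{for every }t>0.$$
Since $g(0+)=+\infty$, it follows that $m(\mu)>a$ for $\mu>0$, and that
$m(\mu)\to\infty$ as $\mu\to\infty$. If $u$ solves \eqref{P} with any
$\la>0$, the choice $w=\la^{1/(p-1)}u$ in \eqref{sigma} shows that
\begin{equation}\label{nec}
\la^{1/(p-1)}m(\mu)\le\sigma_p.
\end{equation}
This fails for $\la=1$ and large $\mu$, so (ii) follows from
\eqref{mono}.

\medskip
\noindent(iii) This also follows from \eqref{nec}, because $m(0)=a$ and
$m(\mu)>a$ for $\mu>0$. \qed

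\section{Proof of Theorem \ref{th2}}

We construct a super-solution for an arbitrary $\la\ge0$, from the usual
exponential barrier. Let $b=\min_{\Ob}x_1$ and
$W=R-e^{(\la+1)(x_1-b)}$, where $R$ is so large that $W\ge1$ in $\Om$.
Then $-\Delta W\ge\la|\nabla W|+1$. Suppose that $M$ satisfies
\begin{equation}\label{M}
M\ge1+\la+g(1)+\mu\max f(\cdot,MR).
\end{equation}
The function $w=MW$ lies between $1$ and $MR$, so
\begin{equation}\label{sup}
-\Delta w\ge\la|\nabla w|+M\ge1+g(w)+\la(1+|\nabla w|)+\mu f(x,w).
\end{equation}
For $p\le1$ we have $t^p\le1+t$, and $w$ is a super-solution. Hence
\eqref{M} implies that \eqref{P} is solvable.

\medskip
\noindent(i) Condition \eqref{M} holds with $M=2+\la+g(1)$ if $\mu$ is
small. Next, choose $t>0$ with $g(t)\ge\la_1(1+t)$. Either of $(f1)$,
$(f2)$ provides $c>0$ such that $f(x,s)\ge c(1+s)$ for $s\ge t$. If
$\mu\ge\la_1/c$, a solution would satisfy $-\Delta u\ge\la_1(1+u)$ both
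where $u\le t$ and where $u\ge t$. This contradicts Lemma \ref{lsweep},
and we conclude by \eqref{mono}.

\medskip
\noindent(ii) Under $(f4)$, for any given $\la,\mu\ge0$, condition
\eqref{M} holds for large $M$. \qed

\section{Proof of Theorem \ref{th3}}

(i) The proof of Theorem \ref{th2}(ii) covers every $\la\ge0$.

\medskip
\noindent(ii) Apply the construction of Section 4 with $\la=0$ and
$\mu=1$. By $(f4)$ and \eqref{sup}, it gives a positive
$w\in C^2(\Ob)$ with $-\Delta w\ge1+g(w)+f(x,w)$. This is a
super-solution of \eqref{P} whenever $\la\|\nabla w\|_\infty^p\le1$. For
large $\la$ there is no solution, by \eqref{nec} and $m(1)>0$. Again we
conclude by \eqref{mono}. \qed

\section{Proof of Theorem \ref{th4}}

(i) Let $\la>0$. If $u$ is a solution, then \eqref{hopf} shows that
$v=e^{\la u}-1$ satisfies
\begin{equation}\label{lin}
-\Delta v\ge\la(a+\mu)(1+v)\quad\text{in }\Om.
\end{equation}
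By Lemma \ref{lsweep}, this rules out $\la(a+\mu)\ge\la_1$.

Conversely, let $\la(a+\mu)<\la_1$. By Lemma \ref{lsigma} there are
$\sigma>\la(a+\mu)$ and $w\in X$ with
$-\Delta w\ge|\nabla w|^2+\sigma$. For a large constant $K$, the
function $\overline u=K+w/\la$ is positive and
$$-\Delta\overline u-\la|\nabla\overline u|^2\ge\sigma/\la
\ge g(\overline u)+\mu.$$
Lemma \ref{lex} gives a solution. The case $\la=0$ follows from
\eqref{mono}.

\medskip
\noindent(ii) Existence is contained in (i). There remain four steps.

\medskip
\noindent{\sc Step 1.} {\bf Comparison and uniqueness.}\\
Here we argue as in \cite{gr}. Let $u$ and $w$ be solutions for the
parameters $\la$ and $\nu$, where $\la\le\nu$. At an interior maximum
point of $u-w$,
\begin{equation}\label{comp}
0\le-\Delta(u-w)=g(u)-g(w)+(\la-\nu)|\nabla u|^2.
\end{equation}
As $g$ is decreasing, the maximum cannot be positive. Thus $u\le w$, and
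the choice $\la=\nu$ gives uniqueness.

\medskip
\noindent{\sc Step 2.} {\bf Strict monotonicity.}\\
Let $\la<\nu$. Since $g$ is only H\"older continuous, the strong maximum
principle does not apply directly to $w-u$, and we use a dilation
instead. By \eqref{comp}, $\nabla u=0$ at each point of $\Om$ where
$u=w$. Suppose that such a point exists, take it as the origin, and fix
a closed ball $B\subset\Om$ centered there. For $0<h<1$, let $x_h$
maximize
$$z_h(x)=u((1-h)x)-w(x)-\frac{\mu h}{2N}|x|^2$$
over $B$. From $z_h(x_h)\ge z_h(0)=0$ we get
$$(w-u)(x_h)+\frac{\mu h}{2N}|x_h|^2\le-h\,x_h\cdot\nabla u(x_h)+O(h^2).$$
Both terms on the left are nonnegative. So any limit point $\bar x$ of
$x_h$ as $h\to0$ satisfies $u(\bar x)=w(\bar x)$, hence
$\nabla u(\bar x)=0$. Division by $h$ then gives $\bar x=0$.

Thus $x_h\to0$, and $x_h$ is interior to $B$ for small $h$. At
$y_h=(1-h)x_h$ we have $u(y_h)\ge w(x_h)$ and
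$(1-h)\nabla u(y_h)=\nabla w(x_h)+o(h)$. The equations for $u$ and $w$
now yield
\begin{align*}
0\le-\Delta z_h(x_h)
&\le(1-h)^2\big(g(u(y_h))+\mu\big)-g(w(x_h))-\mu+\mu h+o(h)\\
&\le-\mu h+o(h),
\end{align*}
a contradiction. Hence $u<w$ in $\Om$.

\medskip
\noindent{\sc Step 3.} {\bf Blow-up.}\\
Apply Lemma \ref{lsweep} to \eqref{lin} with $\kappa=\la(a+\mu)$. Since
$\kappa/(\la_1-\kappa)=\la/(\la^*-\la)$, we obtain \eqref{rate}, and
with it (ii3).

\medskip
\noindent{\sc Step 4.} {\bf Boundary behaviour.}\\
By \eqref{rate} and Hopf's lemma for $\varphi_1$, we have
$u_\la\ge c_1d$. The growth condition gives $g(s)\le Cs^{-\alpha}$ on
$(0,\max u_\la]$. Hence, by \eqref{hopf}, the function
$v=e^{\la u_\la}-1$ satisfies $|\Delta v|\le Cd^{-\alpha}$. By Lemma
\ref{lreg}, $v$ belongs to $C^{1,1-\alpha}(\Ob)$, and so does
$u_\la=\la^{-1}\ln(1+v)$. This is (ii2). In particular
$u_\la\le\|\nabla u_\la\|_\infty\,d$, which completes (ii1). \qed

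\end{document}
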